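\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vc}{\vec{c}}
\newcommand{\vg}{\vec{g}}
\newcommand{\vh}{\vec{h}}
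\newcommand{\vs}{\vec{\sigma}}
\newcommand{\vw}{\vec{\omega}}
\newcommand{\vd}{\vec{\delta}}
\newcommand{\svect}{\underline{\rm vect}\;}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\NC}{\mathrm{NC}}

\begin{document}
\title{Recollements of vector bundles and noncrossing partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a weighted projective line with any number of weights, lowering the weights yields a recollement of the stable category of vector bundles. We identify its third term with the derived category of an explicit algebra. We then classify all recollements that are compatible with the twists at all weighted points but one. If the remaining weight is $r$, they correspond to the noncrossing partitions of type $A_{r-1}$ when there are three weights, and of type $B_r$ when there are more. The construction and the classification hold for Geigle--Lenzing complete intersections of any dimension at least two.
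\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, and let $\X(p_1,\dots,p_n)$ be a weighted projective line \cite{GL} with weights $p_1,\dots,p_n$ at $n\geq 3$ fixed rational points. Its vector bundles form a Frobenius category whose indecomposable projective objects are the line bundles \cite{KLM}. We write $\svect\X(p_1,\dots,p_n)$ for the stable category. The group $\bL=\langle \vx_1,\dots,\vx_n,\vc\mid p_i\vx_i=\vc\,\rangle$ acts on it by twists. This group is ordered, with positive cone generated by the $\vx_i$.

For $1\leq r'\leq r$, Chen \cite[Theorem 5.2]{Ch} constructed a recollement of $\svect\X(p,q,r)$ with outer terms $\svect\X(p,q,r')$ and $\svect\X(p,q,r-r'+1)$. For four or more weights he obtained a recollement whose third term is a Verdier quotient, and left the description of this quotient open \cite[Proposition 4.4]{Ch}. Ruan \cite{Ru} extended the functors to periodic ladders, and gave the third term for three weights. Weng \cite{We} generalized these results to Brieskorn--Pham singularities of any dimension. In all these descriptions of the third term, the coordinate algebra is a hypersurface.

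In this paper we remove the restriction on the number of weights, and we determine all recollements of this kind. Call a recollement of $\svect\X$ \emph{compatible} if the image of its left-hand term is invariant under the twists by $\vx_1,\dots,\vx_{n-1}$. Chen's recollements are compatible by \cite[Lemma 4.1(2)]{Ch}. Let $P$ be the interval
\[\Big[\,0,\ \sum_{i<n}(p_i-2)\vx_i+(n-3)\vc\,\Big]\]
in the subgroup $\langle\vx_1,\dots,\vx_{n-1}\rangle$. For $s\geq 0$, let $\cQ_s$ be the bounded derived category of the incidence algebra of the poset $P\times\{1<\dots<s\}$.

\vskip 5pt

\noindent {\bf Theorem.} \emph{Let $\X=\X(p_1,\dots,p_{n-1},r)$, where $n\geq3$ and all weights are at least $2$.
\begin{enumerate}
\item For $1\leq r'\leq r$ there is a compatible recollement
\[\xymatrixcolsep{2pc}\xymatrix{
\svect\X(p_1,\dots,p_{n-1},r')\;\ar[rr] &&\;\svect\X\;\ar[rr]
\ar@<1.2ex>[ll]\ar@<-1.2ex>[ll] &&\;\cQ_{r-r'}.\ar@<1.2ex>[ll]\ar@<-1.2ex>[ll]}\]
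If several weights are lowered at once, there is again a recollement whose third term is the derived category of an explicit finite dimensional algebra.
\item Up to equivalence, $\svect\X$ has exactly $\frac{1}{r+1}\binom{2r}{r}$ compatible recollements if $n=3$, and exactly $\binom{2r}{r}$ if $n\geq4$. They are indexed by the noncrossing partitions of type $A_{r-1}$ and $B_r$, respectively. Their outer terms are products of categories $\cQ_s$ and $\svect\X(p_1,\dots,p_{n-1},r')$, which are read off from the partition and its Kreweras complement.
\item If $n=3$, then $\cQ_s\simeq\svect\X(p_1,p_2,s+1)$. If $n\geq4$ and $s\geq1$, then $\cQ_s$ is not equivalent to $\svect\Y$ for any weighted projective line $\Y$. Moreover, for $n\geq 4$ no compatible recollement with nonzero outer terms has both of them of the form $\svect\Y$.
\end{enumerate}}

\vskip 5pt

Precise statements are given in Theorem \ref{thm:reduction}, Corollary \ref{cor:one}, and Theorems \ref{thm:class} and \ref{thm:never}. Parts (1) and (2) are proved for Geigle--Lenzing complete intersections \cite{HIMO} over an arbitrary field, so they also cover Weng's setting. We do not classify recollements without the compatibility condition. If even one of the twists is omitted from it, there can be infinitely many; see Remark \ref{rem:final}.

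Our functors are those of \cite{Ch,Ru,We}, and (1) combines them with the tilting theorem of Herschend, Iyama, Minamoto and Oppermann \cite{HIMO}. For a single weight, (1) is close to the known semi-orthogonal decompositions for root stacks \cite{IU,BS,BD,LS}. The main point of the paper is the classification (2), which we have not found in the literature even for three weights. It differs from Ruan's classification in \cite{Ru}, which concerns the abelian category of coherent sheaves. Noncrossing partitions are known to classify thick subcategories for quivers of type $A$ \cite{IT} and for tubes; see \cite{Kr}. We reduce to such situations by means of support varieties \cite{Av,AB} and Koszul objects, in the spirit of \cite{Ta,St,CI}.

Sections 2 and 3 contain preliminaries. In Section 4 we lower weights and compute the third term. In Section 5 we attach a recollement to each noncrossing partition. Section 6 studies restriction to hypersurfaces, which is used in Section 7 to prove (2); that section also contains the proof of (3).

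\section{Orthogonal subcategories and recollements}

In this section we fix terminology and record three standard facts. Categories and functors are $k$-linear, and subcategories are full.

A \emph{recollement} \cite{BBD} consists of triangle functors $\cT'\xrightarrow{i}\cT\xrightarrow{j}\cT''$ and adjoint triples $(i_\lambda,i,i_\rho)$, $(j_\lambda,j,j_\rho)$ such that $i$, $j_\lambda$, $j_\rho$ are fully faithful and $\Img i=\Ker j$. Two recollements of $\cT$ are \emph{equivalent} if they have the same subcategory $\Img i$.

A pair $(\cU,\cV)$ of thick subcategories of $\cT$ is a \emph{decomposition} if $\Hom(\cU,\cV)=0$ and every object $X$ lies in a triangle
\begin{equation}\label{eq:tri}
X'\longrightarrow X\longrightarrow X''\longrightarrow X'[1],\qquad X'\in\cU,\quad X''\in\cV.
\end{equation}
In this case $\cV=\cU^\perp$ and $\cU={}^\perp\cV$. A thick subcategory is \emph{admissible} if it is the first member of one decomposition and the second member of another. Equivalence classes of recollements correspond bijectively to admissible subcategories $\cU=\Img i$, and then $\cT''\simeq\cU^\perp$; see \cite{BK}.

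\begin{lem}\label{lem:dec}
Let $\cU,\cV$ be thick subcategories with $\Hom(\cU,\cV)=0$ which together generate $\cT$ as a triangulated category. Then $(\cU,\cV)$ is a decomposition.
\end{lem}

\begin{proof}
A morphism between two objects admitting triangles (\ref{eq:tri}) extends to these triangles. By the $3\times3$ lemma its cone admits such a triangle.
\end{proof}

For the next fact, see \cite[Lemma 1.2]{Or04} and \cite[Section 2]{Ch}.

\begin{lem}\label{lem:adj}
An adjoint pair of triangle functors between bounded derived categories, both preserving perfect complexes, induces an adjoint pair between the singularity categories. \hfill $\square$
\end{lem}

\begin{lem}\label{lem:serre}
Let $\cK$ be a Serre subcategory of an abelian category $\cM$. Assume that each object of $\cK$ is a quotient of some $E\in\cK$ with $\Ext^i_{\cM}(E,\cK)=0$ for all $i>0$. Then $\Db(\cK)\to\Db(\cM)$ is fully faithful, and its image consists of the complexes with cohomology in $\cK$.
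\end{lem}

\begin{proof}
A resolution by such objects $E$ computes Ext-groups in both categories. Now use induction on the number of nonzero cohomology objects.
\end{proof}

\section{Coordinate algebras and singularity categories}

In this section we recall from \cite{HIMO} the algebras that we work with, and the description of their singularity categories.

Fix integers $d\geq1$ and $n\geq d+2$. Let $C=k[T_0,\dots,T_d]$, and fix linear forms $\ell_1,\dots,\ell_n\in C$, any $d+1$ of which are linearly independent. For a sequence $\bp=(p_1,\dots,p_n)$ of positive integers, the \emph{Geigle--Lenzing complete intersection} is
\[\bS=\bS(\bp)=C[X_1,\dots,X_n]/(X_i^{p_i}-\ell_i\mid 1\leq i\leq n).\]
It has Krull dimension $d+1$. It is graded by $\bL=\bL(\bp)$, with $X_i$ in degree $\vx_i$ and $T_j$ in degree $\vc$. Each $\vx\in\bL$ has a unique \emph{normal form} $\sum a_i\vx_i+a\vc$ with $0\leq a_i<p_i$, and then $\bS_{\vx}=\prod X_i^{a_i}\cdot C_a$. We have $\vx\geq0$ if and only if $a\geq0$. The $X_i$ are nonzerodivisors. Let $\deg\colon\bL\to\mathbb{Q}$ be the homomorphism with $\deg\vc=1$.

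We write $\cT=\cT(\bp)$ for the singularity category of $\md^{\bL}\bS$, that is, the quotient of $\Db(\md^{\bL}\bS)$ by the perfect complexes. Every object of $\cT$ is isomorphic to a Cohen--Macaulay module, and morphisms are given by Tate cohomology \cite{Buc}. For $d=1$ there is an equivalence $\cT\simeq\svect\X(\bp)$ respecting twists \cite[Proposition 3.6]{Ch}. Put
\[\vw=(n-d-1)\vc-\sum_i\vx_i,\qquad \vd=d\vc+2\vw=\sum_i(p_i-2)\vx_i+(n-d-2)\vc.\]
The category $\cT$ has the Serre functor $\nu=(\vw)[d]$, and it is the thick closure of the simple modules $k(\vx)$; see \cite[Theorems 4.3 and 4.10]{HIMO}.

Computing with normal forms, we find that
\begin{equation}\label{eq:interval}
\vx\in[0,\vd\,]\iff 0\leq a\leq n-d-2-\#\{i\mid a_i=p_i-1\}.
\end{equation}
Let $\cM$ be the category of finite dimensional graded modules concentrated in $[0,\vd\,]$. Then $\cM=\md A$, where $A=A(\bp)$ is the algebra with vertex set $[0,\vd\,]$ and with $\bS_{\vy-\vx}$ as the space of paths from $\vx$ to $\vy$. For $\vx\geq0$, let $P_{\vx}$ be the quotient of $\bS(-\vx)$ by its components in degrees $\not\leq\vd$. The nonzero $P_{\vx}$ are the indecomposable projective objects of $\cM$.

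The following result is due to \cite[Chapter 4]{HIMO}. Since we need this particular functor, we recall a proof, which follows the method of Orlov \cite{Or09}.

\begin{prop}\label{prop:himo}
The natural functor $\Phi\colon\Db(\cM)\to\cT$ is an equivalence. In particular, the simple modules generate $\cT$ as a triangulated category.
\end{prop}

\begin{proof}
The kernel of $\bS(-\vx)\to P_{\vx}$ is resolved by sums of modules $\bS(-\vy)$ with $\vy\not\leq\vd$. So Lemma \ref{lem:serre} embeds $\Db(\cM)$ in $\Db(\md^{\bL}\bS)$.

Let $\cP_+$ and $\cP_-$ be the thick subcategories generated by the $\bS(-\vx)$ with $\vx\geq0$ and $\vx\not\geq0$, respectively. Then $(\cP_-,\cP_+)$ is a decomposition of the perfect complexes, and $\Hom(\cP_-,\Db(\cM))=0$. The space $\Ext^*(k(-\vy),\bS(-\vx))$ vanishes unless $\vx=\vy-\vw$. For $\vy\leq\vd$ this forces $\vx\leq d\vc+\vw$, which is equivalent to $\vx\not\geq0$. Hence $\Hom(\Db(\cM),\cP_+)=0$. Thus every morphism from an object of $\Db(\cM)$ to a perfect complex factors through $\cP_-$. By the calculus of fractions, $\Phi$ is fully faithful. Its image is thick, because $\Db(\cM)$ is idempotent complete.

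For a set $I$ of $n-d-1$ indices, the module
\[N_I=\bS/(X_i\mid i\notin I)=k[X_i\mid i\in I]/(X_i^{p_i}\mid i\in I)\]
is perfect. Let $\vy\geq0$ lie outside $[0,\vd\,]$. Choose $I$ to contain as many indices as possible at which the normal form of $\vy$ has coefficient $p_i-1$. By (\ref{eq:interval}) we have $\vy\,'=\vy-\sum_{i\in I}(p_i-1)\vx_i\geq0$. The socle of $N_I(-\vy\,')$ is $k(-\vy)$, and its other composition factors lie in degrees between $0$ and $\vy$. By induction on $\deg\vy$, the image of $\Phi$ contains $k(-\vy)$ for all $\vy\geq0$, hence for all $\vy$ of large degree. Since $k(-\vy)$ is the top of $N_I(-\vy)$, descending induction shows that the image contains all simple modules.
\end{proof}

\section{Functors on graded modules}

In this section we lower any number of weights and compute the resulting quotient category.

Let $J=(J_1,\dots,J_n)$ be nonempty subsets of $\Z$ with $J_i+p_i=J_i$, and put $p_i'=|J_i/p_i\Z|$. Any $\bp'$ with $1\leq p'_i\leq p_i$ arises in this way. We use primes for the objects attached to $\bp'$. Choose increasing bijections $\phi_i\colon\Z\to J_i$, so that $\phi_i(a+p_i')=\phi_i(a)+p_i$. Then
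\[\phi\colon\bL'\longrightarrow\bL,\qquad \sum a_i\vx_i+a\vc\longmapsto\sum\phi_i(a_i)\vx_i+a\vc\]
is a well-defined injective map, whose image we denote by $\bL_J$. For $\vx=\sum a_i\vx_i+a\vc\in\bL$, define $\vx^{\,-}$ and $\vx^{\,+}$ in $\bL_J$ by rounding each $a_i$ down and up to $J_i$, respectively. Write $X^{\vx^+-\vx}=\prod X_i^{a_i^+-a_i}$, and define $X^{\vx-\vx^-}$ similarly.

For a graded $\bS$-module $N$ and a graded $\bS'$-module $M$, we set
\[(\varepsilon_JN)_{\vy}=N_{\phi(\vy)},\qquad(\iota_JM)_{\vx}=M_{\phi^{-1}(\vx^-)},\qquad(\iota^JM)_{\vx}=M_{\phi^{-1}(\vx^+)}.\]
The $T_j$ act as before. On the component of $\varepsilon_JN$ in degree $\sum a_i\vx_i+a\vc$, the element $X_i$ acts by $X_i^{\phi_i(a_i+1)-\phi_i(a_i)}$. On $\iota_JM$ and $\iota^JM$, it acts by the identity between two copies of the same component of $M$, and by $X_i$ otherwise. These are exact functors. Chen's functor $i'$ is $\iota_J$ for $J_n=\{1-p_n',\dots,0\}+p_n\Z$ and $J_i=\Z$ for $i<n$. Put $\vs=\sum\vx_i\in\bL$, and define $\vs'\in\bL'$ likewise.

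\begin{lem}\label{lem:functors}
The three functors induce triangle functors between $\cT'$ and $\cT$, and
\[\big((\vs')\,\varepsilon_J\,(-\vs),\ \iota_J,\ \varepsilon_J,\ \iota^J\big)\]
is a sequence of adjoint functors. Moreover, $\iota_J$ is fully faithful.
\end{lem}

\begin{proof}
A morphism $f\colon M\to\varepsilon_JN$ extends uniquely to a morphism $\iota_JM\to N$, given in degree $\vx$ by $X^{\vx-\vx^-}f$. Dually, a morphism $f\colon\varepsilon_JN\to M$ extends uniquely to $N\to\iota^JM$, given by $fX^{\vx^+-\vx}$. This yields two adjunctions, and $\varepsilon_J\iota_J=\mathrm{Id}$. Since $(a-1)^-$ is the predecessor of $a^+$ in $J_i$, we have $\iota^J=(-\vs)\,\iota_J\,(\vs')$, which yields the third adjunction. By adjunction,
\begin{equation}\label{eq:proj}
\iota_J(\bS'(-\vy))=\bS(-\phi(\vy)),\qquad\varepsilon_J(\bS(-\vx))=\bS'(-\phi^{-1}(\vx^{\,+})).
\end{equation}
So all the functors preserve finitely generated projective modules, and hence finitely generated modules. Now apply Lemma \ref{lem:adj}.
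\end{proof}

Translating the $J_i$ or changing the $\phi_i$ alters the functors only by twists. For the rest of this section we therefore assume that $-1\in J_i$ and $\phi_i(-1)=-1$ for all $i$. Let $e\in A$ be the sum of the idempotents of the vertices in $\bL_J$, and put $\Lambda_J=A/AeA$. Both $A$ and $\Lambda_J$ are directed, so they have finite global dimension. Let $\nu_\Lambda$ be the Serre functor of $\Db(\md\Lambda_J)$.

\begin{thm}\label{thm:reduction}
There is a recollement
\[\xymatrixcolsep{2pc}\xymatrix{
\cT(\bp')\;\ar[rrr]|-{\iota_J} &&&\;\cT(\bp)\;\ar[rrr]|-{j}
\ar@<1.3ex>[lll]^-{\varepsilon_J}\ar@<-1.3ex>[lll]_-{(\vs')\varepsilon_J(-\vs)} &&&
\;\Db(\md\Lambda_J),\ar@<1.3ex>[lll]^-{j_\rho}\ar@<-1.3ex>[lll]_-{j_\lambda}}\]
where $j_\rho$ regards a $\Lambda_J$-module as a graded $\bS$-module, $j=(\Lambda_J\otimes^{\mathbb{L}}_A-)\Phi^{-1}$, and $j_\lambda=\nu^{-1}j_\rho\nu_\Lambda$. The algebra $\Lambda_J$ has vertex set $[0,\vd\,]\setminus\bL_J$, and its space of paths from $\vx$ to $\vy$ is
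\[\bS_{\vy-\vx}\big/X^{\vx^+-\vx}\,\bS_{\vy-\vx^+}.\]
\end{thm}

\begin{proof}
The map $\phi$ preserves normal forms, and $\phi_i(p_i'-1)=p_i-1$. So (\ref{eq:interval}) gives $\phi^{-1}([0,\vd\,])=[0,\vd\,']$. Hence $\varepsilon_J$ restricts to an exact functor $\cM\to\cM'$, with kernel $\cK=\md\Lambda_J$, and $\varepsilon_J\Phi=\Phi'\varepsilon_J$. By Proposition \ref{prop:himo}, $\Phi$ identifies $\Ker\varepsilon_J\subseteq\cT$ with the complexes in $\Db(\cM)$ whose cohomology lies in $\cK$.

For $\vx\in[0,\vd\,]$, multiplication by $X^{\vx^+-\vx}$ is injective and gives an exact sequence
\[0\longrightarrow P_{\vx^+}\longrightarrow P_{\vx}\longrightarrow\overline{P}_{\vx}\longrightarrow0,\]
in which $P_{\vx^+}$ is projective or zero. By (\ref{eq:proj}) the first map is bijective in the degrees belonging to $\bL_J$, so $\overline{P}_{\vx}\in\cK$. For $N\in\cK$ we have $\Hom(P_{\vx^+},N)=N_{\vx^+}=0$. Therefore $\Hom(\overline{P}_{\vx},N)=N_{\vx}$ and $\Ext^{>0}_{\cM}(\overline{P}_{\vx},N)=0$. So the nonzero $\overline{P}_{\vx}$ are the indecomposable projective $\Lambda_J$-modules, which gives the stated path spaces. By Lemma \ref{lem:serre}, $j_\rho$ is fully faithful with image $\Ker\varepsilon_J$.

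The functor $j$ is left adjoint to $j_\rho$. By Lemma \ref{lem:functors}, $(\Img\iota_J,\Ker\varepsilon_J)$ is a decomposition, so $\Ker j={}^\perp(\Ker\varepsilon_J)=\Img\iota_J$. Finally, Serre duality shows that $\nu^{-1}j_\rho\nu_\Lambda$ is left adjoint to $j$.
\end{proof}

From now on we vary only the last weight. We write $r=p_n$ and $z=X_n$, and we abbreviate $\cT(p_1,\dots,p_{n-1},r')$ to $\cT(r')$. We take $J_i=\Z$ and $\phi_i=\mathrm{id}$ for $i<n$, and write $J$ for $J_n$. Put
\[\bG=\langle\vx_1,\dots,\vx_{n-1}\rangle\subseteq\bL,\qquad\vd_0=\sum_{i<n}(p_i-2)\vx_i+(n-d-2)\vc\in\bG.\]
The functors above commute with the twists by $\bG$. Consider the $\bG$-graded algebra $\overline{\bS}=\bS(p_1,\dots,p_{n-1})/(\ell_n)$. Let $B$ be the algebra with vertex set $[0,\vd_0]\subseteq\bG$ and path spaces $\overline{\bS}_{\vy-\vx}$. For $s\geq0$ we define
\[\cQ_s=\Db(\md(k\mathbb{A}_s\otimes B)),\]
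where $\mathbb{A}_s$ is the linearly oriented quiver with $s$ vertices.

For $d=1$ this agrees with the definition in the Introduction. Indeed, in that case $C/(\ell_n)=k[T]$, and each component of $\overline{\bS}[T^{-1}]$ is spanned by a unit $u_{\vg}$. This unit lies in $\overline{\bS}$ exactly when $\vg\geq0$. The elements $u_{\vy}u_{\vx}^{-1}$ for $\vx\leq\vy$ then identify $B$ with the incidence algebra of $P=[0,\vd_0]$.

\begin{cor}\label{cor:one}
Let $s_1,\dots,s_m$ be the lengths of the maximal intervals of integers in $[0,r)\setminus J$. Then the third term in Theorem \ref{thm:reduction} is $\cQ_{s_1}\times\dots\times\cQ_{s_m}$. In particular, for $J=[r-r',r)+r\Z$ it is $\cQ_{r-r'}$. If $n=d+2$, then $\cQ_s\simeq\cT(s+1)$.
\end{cor}

\begin{proof}
Let $a\in[0,r)\setminus J$, so that $a\leq r-2$. By (\ref{eq:interval}), an element $a\vx_n+\vg$ with $\vg\in\bG$ lies in $[0,\vd\,]$ if and only if $\vg\in[0,\vd_0]$. For $N\in\cK$ put $N_a=\bigoplus_{\vg}N_{a\vx_n+\vg}$. The element $\ell_n=z^r$ annihilates $N$, since its action passes through a degree in $\bL_J$. So each $N_a$ is a $B$-module. To give $N$ is to give, for each maximal interval, a chain of $B$-modules with maps $z\colon N_a\to N_{a+1}$. This proves the first two claims. If $n=d+2$, then $\cT(1)=0$ by (\ref{eq:interval}). Taking $r=s+1$ and $r'=1$ gives the last claim.
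\end{proof}

\section{Arcs and noncrossing partitions}

In this section we attach a recollement to each periodic noncrossing partition of $\Z$. From now on all weights of $\bp$ are at least $2$.

We call a subcategory \emph{invariant} if it is thick and closed under the twists by $\bG$. We write $\langle\mathcal{X}\rangle$ for the invariant subcategory generated by $\mathcal{X}$. We write $X\perp Y$ if $\Hom(X,Y(\vg)[i])=0$ for all $\vg\in\bG$ and $i\in\Z$.

Since $\ell_1,\dots,\ell_{n-1}$ span all linear forms, we have $\bS/(X_1,\dots,X_{n-1})=k[z]/(z^r)$. For integers $a<b\leq a+r$, the \emph{arc} $M_{a,b}$ is the $\bS$-module $(k[z]/(z^{b-a}))(-a\vx_n)$. We have $M_{a+r,b+r}=M_{a,b}(-\vc)$, so there are finitely many arcs up to twists by $\bG$. Every simple module is a $\bG$-twist of some $M_{a,a+1}$. With the convention $M_{a,a}=0$, there are exact sequences
\begin{equation}\label{eq:ses}
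0\longrightarrow M_{b,b'}\longrightarrow M_{a,b'}\longrightarrow M_{a,b}\longrightarrow0\qquad(a\leq b\leq b'\leq a+r).
\end{equation}
A subset of $\Z$ \emph{separates} $a$ and $b$ if it contains exactly one of them. \emph{Translates} are always translates by multiples of $r$.

\begin{lem}\label{lem:orth}
If no translate of $[u,v)$ separates $a$ and $b$, then $M_{a,b}\perp M_{u,v}$ in $\cT$.
\end{lem}

\begin{proof}
Take $J=\{a,b\}+r\Z$ and $\phi_n(0)=a$. Then $M_{a,b}=\iota_JM_{0,1}$, so it suffices to show that $M_{0,1}\perp\varepsilon_JM_{u,v}$. If $[u,v)$ misses $J$, then $\varepsilon_JM_{u,v}=0$. Otherwise, after a translation, $[u,v)$ contains both $a$ and $b$. Since $v-u\leq r$, we get $b<a+r$ and $[u,v)\cap J=\{a,b\}$. Thus $\varepsilon_JM_{u,v}=M_{0,2}$ in $\cT(2)$. For $J'=1+2\Z$, the module $M_{0,2}$ is the image of a simple module under $\iota^{J'}$, while $\varepsilon_{J'}M_{0,1}=0$. The claim follows by adjunction.
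\end{proof}

A partition of $\Z$ is \emph{noncrossing} if $a<b<a'<b'$, $a\sim a'$ and $b\sim b'$ imply $a\sim b$. Let $\NC^B(r)$ be the set of noncrossing partitions of $\Z$ that are invariant under adding $r$, ordered by refinement. If a block contains two elements at distance at least $r$, then it meets or crosses its translate by $r$, so it is invariant. Thus each block is either finite of diameter less than $r$, or invariant, and at most one block is infinite.

Reduction modulo $2r$ identifies $\NC^B(r)$ with the centrally symmetric noncrossing partitions of a $2r$-gon. These are the noncrossing partitions of type $B_r$, and there are $\binom{2r}{r}$ of them \cite{Re}. Let $\NC^A(r)\subseteq\NC^B(r)$ consist of the partitions for which $[0,r)$ is a union of blocks. These are the ordinary noncrossing partitions of $r$ points, and there are $\frac1{r+1}\binom{2r}{r}$ of them.

For $\pi\in\NC^B(r)$, define the \emph{Kreweras complement} $\pi^c$ by declaring $u<v$ equivalent if $[u,v)$ is a union of blocks of $\pi$. Such unions are closed under Boolean operations, so $\pi^c\in\NC^B(r)$.

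\begin{lem}\label{lem:comb}
Let $\pi\in\NC^B(r)$.
\begin{enumerate}
\item If $a\not\sim b$, then $a$ and $b$ are separated by an interval of length at most $r$ which is a union of blocks.
\item We have $(\pi^c)^c=\pi+1$. In particular, $\pi\mapsto\pi^c$ is bijective.
\item Exactly one of $\pi$ and $\pi^c$ has an infinite block.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $b$ lies between consecutive elements $a'<a''$ of the block of $a$, take $[a'+1,a'')$. Otherwise that block is finite, and we take the smallest interval containing it.

(2) For $a<b$ and $u<v$, the interval $[a+1,b+1)$ separates $u$ and $v$ if and only if $[u,v)$ separates $a$ and $b$. Now apply (1).

(3) The partition $\pi^c$ has an infinite block if and only if some $[u,u+r)$ is a union of blocks of $\pi$. This is impossible if $\pi$ has an infinite block. Otherwise, let $u$ be the least element of a block of largest diameter. No block has elements both in $(-\infty,u)$ and in $[u,\infty)$, and the same holds at $u+r$. So $[u,u+r)$ is a union of blocks.
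\end{proof}

The \emph{arcs of $\pi$} are the arcs $M_{a,b}$ with $a\sim b$. Let $\cU_\pi\subseteq\cT$ be the invariant subcategory they generate.

\begin{prop}\label{prop:construct}
For $\pi\in\NC^B(r)$, the pair $(\cU_\pi,\cU_{\pi^c})$ is a decomposition, and $\cU_\pi$ is admissible. Moreover, $\cU_\pi$ is a product with one factor for each block up to translation. A finite block with $s+1$ elements contributes $\cQ_s$, and an infinite block $J$ contributes $\cT(|J/r\Z|)$.
\end{prop}

\begin{proof}
Lemma \ref{lem:orth} gives $\Hom(\cU_\pi,\cU_{\pi^c})=0$. By Lemma \ref{lem:dec} and Proposition \ref{prop:himo}, it suffices to generate each $M_{a,a+1}$ from the arcs of $\pi$ and $\pi^c$. If $a$ has a successor $b$ in its block, then $[a+1,b)$ is a union of blocks, and $M_{a,a+1}=M_{a,b}/M_{a+1,b}$. Otherwise $a$ is the largest element of a finite block, with least element $a_0$, say. Then $[a_0,a+1)$ is a union of blocks, and $M_{a,a+1}$ is the kernel of $M_{a_0,a+1}\to M_{a_0,a}$. So we have a decomposition. By Lemma \ref{lem:comb}(2), $\cU_\pi$ is also the second member of a decomposition.

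Arcs from two blocks that are not translates of each other are orthogonal in both directions, by Lemma \ref{lem:orth} and the noncrossing condition. So $\cU_\pi$ is the product of the invariant subcategories generated by the individual blocks, taken up to translation. By (\ref{eq:ses}), each of them is generated by the arcs joining consecutive elements of the block.

For an infinite block $J$, these arcs are the images of the $M_{i,i+1}$ under $\iota_J$, so the factor is $\Img\iota_J$. For a finite block $\{a_0<\dots<a_s\}$, let $J$ be the union of its translates and take $\phi_n(0)=a_0$. Then the factor is the image under $\iota_J$ of
\[\langle M_{0,1},\dots,M_{s-1,s}\rangle\subseteq\cT(s+1).\]
Put $J'=-1+(s+1)\Z$. The displayed subcategory is contained in $\Ker\varepsilon_{J'}$ and contains the simple $\Lambda_{J'}$-modules. By Theorem \ref{thm:reduction} and Corollary \ref{cor:one}, it equals $\Ker\varepsilon_{J'}\simeq\cQ_s$.
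\end{proof}

\section{Restriction to hypersurfaces}

In this section we study $\cT$ through the hypersurfaces containing $\operatorname{Spec}\bS$. On each of them, invariant subcategories turn out to be generated by arcs.

Let $R=k[X_1,\dots,X_n]$, and let $\mathcal{W}$ be the space of polynomials $W=\sum w_iX_i^{p_i}$ with $w_i\in k$ and $\sum w_i\ell_i=0$. Then $\bS=R/(\mathcal{W})$, and any basis of $\mathcal{W}$ is a regular sequence of length $n-d-1$. Let $\PP$ be the projective space of lines in $\mathcal{W}$. The equation $w_n=0$ defines a hyperplane $H\subsetneq\PP$, which is nonempty if and only if $n\geq d+3$.

For $t=[W]\in\PP$, put $\bS_t=R/(W)$. Let $\cT_t$ be the thick subcategory generated by the simple modules in the graded singularity category of $\bS_t$. Since $\bS$ is perfect over $\bS_t$, restriction of scalars gives a functor $\rho_t\colon\cT\to\cT_t$. We regard arcs also as objects of $\cT_t$, and we use $\perp$ and $\langle-\rangle$ there as before. Put $\supp X=\{t\in\PP\mid\rho_tX\neq0\}$.

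\begin{lem}\label{lem:supp}
\begin{enumerate}
\item If $X\perp Y$ in $\cT$, then $\rho_tX\perp\rho_tY$ for all $t$.
\item If $k$ is algebraically closed, then $\supp X$ is Zariski closed, and it is empty only if $X=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $X$ is a module.

(1) By Lemma \ref{lem:adj}, $-\otimes^{\mathbb{L}}_{\bS_t}\bS$ is left adjoint to restriction on singularity categories. Resolving $\bS$ by a Koszul complex, we see that the cohomology modules of $X\otimes^{\mathbb{L}}_{\bS_t}\bS$ are direct sums of twists $X(-i\vc)$. So this object lies in $\langle X\rangle$, and the claim follows.

(2) Finiteness of projective dimension can be tested after localizing at the graded maximal ideal. The claim is then a theorem of Avramov \cite{Av}; see also \cite[Theorems 2.5 and 5.6]{AB}. It states that the $W\in\mathcal{W}\setminus\{0\}$ with $\operatorname{pd}_{R/(W)}X=\infty$, together with $0$, form a closed cone, and that this cone is $\{0\}$ exactly when $\operatorname{pd}_{\bS}X<\infty$.
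\end{proof}

We describe $\cT_t$ by matrix factorizations. Adjoin to $\bL$ an element $\vh$ with $2\vh=\vc$, obtaining a group $\widetilde{\bL}$ that contains $\bL$ with index two. Put $\widetilde{\bG}=\bG+\Z\vh$. A \emph{factorization} of $W$ is a finitely generated free $\widetilde{\bL}$-graded $R$-module $F$ with an endomorphism $D$ of degree $\vh$ such that $D^2=W$. The homotopy category of factorizations is equivalent to the graded singularity category of $\bS_t$, and the twist by $\vh$ corresponds to the suspension \cite{Ei,Buc,Or09}.

For $i<n$, let $K_i$ be the factorization $(X_i,w_iX_i^{p_i-1})$ of $w_iX_i^{p_i}$ over $k[X_i]$, with basis in degrees $0$ and $\vx_i-\vh$. Put $K=K_1\otimes_k\dots\otimes_kK_{n-1}$. Since $p_i\geq2$, the differential of $K$ vanishes modulo $(X_1,\dots,X_{n-1})$. Let $E_{a,b}$ be the factorization of $w_nz^r$ over $k[z]$ with basis $e_0,e_1$ in degrees $a\vx_n$ and $b\vx_n-\vh$, and with
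\[De_1=z^{b-a}e_0,\qquad De_0=w_nz^{r-b+a}e_1.\]
If $w_n=0$, then $E_{a,b}$ and the $\bS_t$-module $M_{a,b}$ are defined for all $a<b$; we keep the word arc for $b-a\leq r$.

The product $E_{a,b}\otimes K$ is the Koszul factorization of the regular sequence $z^{b-a},X_1,\dots,X_{n-1}$. Hence it corresponds to $M_{a,b}$, up to a twist by $\widetilde{\bG}$, and its reduction modulo $W$ is a complete resolution; see \cite[Section 7]{Ei} and \cite[Section 2]{Dy}.

\begin{lem}\label{lem:local-orth}
Let $M_{a,b}$ and $M_{u,v}$ be arcs.
\begin{enumerate}
\item For $t\in H$, we have $M_{a,b}\perp M_{u,v}$ in $\cT_t$ if and only if no translate of $[u,v)$ separates $a$ and $b$.
\item For $t\notin H$, we have $M_{a,b}\perp M_{u,v}$ in $\cT_t$ if and only if the set $[u,v)+r\Z$ does not separate $a$ and $b$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $N=M_{u,v}$. The morphism spaces in question are the components, in degrees from $\widetilde{\bG}$, of the cohomology of $\Hom_R(E_{a,b}\otimes K,N)$. Since $X_1,\dots,X_{n-1}$ annihilate $N$, this complex is a nonzero direct sum of $\widetilde{\bG}$-twists of $\Hom_{k[z]}(E_{a,b},N)$. So orthogonality means exactness of the complex
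\[\cdots\longrightarrow N_a\xrightarrow{\ z^{b-a}\ }N_b\xrightarrow{\ w_nz^{r-b+a}\ }N_{a+r}\xrightarrow{\ z^{b-a}\ }N_{b+r}\longrightarrow\cdots,\]
where $N_i=k$ for $i\in[u,v)$ and $N_i=0$ otherwise.

If $w_n=0$, exactness means that all maps $N_{a+ir}\to N_{b+ir}$ are bijective. This gives (1). Let $w_n\neq0$. If $b=a+r$, the complex is exact and $a,b$ are not separated. If $b<a+r$, then $[u,v)$ contains at most two points of $\{a,b\}+r\Z$, and the complex is exact unless it contains exactly one. This gives (2).
\end{proof}

\begin{prop}\label{prop:local}
Every invariant subcategory of $\cT_t$ is generated by the arcs it contains.
\end{prop}

\begin{proof}
We show that $\langle F\rangle$ is generated by arcs for every $F\in\cT_t$.

Each $X_i$ acts as zero on simple modules, and hence nilpotently on every object of $\cT_t$. For $i<n$, let $F/\!\!/X_i$ be the cone of $X_i\colon F(-\vx_i)\to F$. It lies in $\langle F\rangle$. Conversely, the cone of $X_i^m$ is an iterated extension of $\bG$-twists of $F/\!\!/X_i$, and it has $F$ as a direct summand for large $m$. So $\langle F\rangle=\langle F/\!\!/X_i\rangle$. It follows that $\langle F\rangle=\langle F^\sharp\rangle$, where $F^\sharp=F/\!\!/X_1/\!\!/\cdots/\!\!/X_{n-1}$.

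We now compute $F^\sharp$. In a homogeneous basis of $F$, write $D=D_0+X_iD_1$, where $D_0$ does not involve $X_i$. From $D^2=W$ we get
\[D_0^2=W-w_iX_i^{p_i},\qquad D_0D_1+D_1D_0+X_iD_1^2=w_iX_i^{p_i-1}.\]
Therefore
\[\begin{pmatrix}1&0\\D_1&1\end{pmatrix}
\begin{pmatrix}D&X_i\\0&-D\end{pmatrix}
\begin{pmatrix}1&0\\-D_1&1\end{pmatrix}
=\begin{pmatrix}D_0&X_i\\w_iX_i^{p_i-1}&-D_0\end{pmatrix}.\]
This says that $F/\!\!/X_i\cong(F|_{X_i=0})\otimes K_i$. Applying the same computation to $F|_{X_i=0}$ and the remaining variables, we obtain $F^\sharp\cong\overline{F}\otimes K$. Here $\overline{F}=F/(X_1,\dots,X_{n-1})F$ is a factorization of $w_nz^r$ over $k[z]$.

Apply the graded Smith normal form over $k[z]$. If $w_n\neq0$, we apply it to one of the two maps of $\overline{F}$, which determines the other. If $w_n=0$, we apply it to the map $\overline{F}/\Ker D\to\Ker D$. We find that $\overline{F}$ is a direct sum of contractible factorizations, of $\widetilde{\bG}$-twists of factorizations $E_{a,b}$, and, when $w_n=0$, of twists of $k[z]$ with zero differential. The last kind cannot occur. Indeed, $z$ acts nilpotently on $F^\sharp$, whereas no power of $z$ is null-homotopic on $k[z]\otimes K$, as one sees modulo $(X_1,\dots,X_{n-1})$. Hence $\langle F\rangle$ is generated by modules $M_{a,b}$.

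These modules are arcs unless $w_n=0$ and $b-a>r$. In that case consider the cone of $z^r\colon M_{a,b}(-\vc)\to M_{a,b}$. As a complex over the hereditary ring $k[z]$, it splits into its cohomology modules. So the arc $M_{a,a+r}$ lies in $\langle M_{a,b}\rangle$. Now $M_{a,b}$ is filtered by translates of this arc and one further arc $M_{a+ir,b}$. Therefore $\langle M_{a,b}\rangle=\langle M_{a,a+r},M_{a+ir,b}\rangle$, which completes the proof.
\end{proof}

\section{The main results}

In this section we prove that Proposition \ref{prop:construct} gives all compatible recollements. We then show that, for four or more weights, their outer terms cannot both be stable categories of vector bundles. Put $\NC=\NC^A(r)$ if $n=d+2$, and $\NC=\NC^B(r)$ if $n\geq d+3$.

\begin{thm}\label{thm:class}
The map $\pi\mapsto\cU_\pi$ is an isomorphism from the poset $\NC$ onto the poset of invariant admissible subcategories of $\cT$. Thus every compatible recollement of $\cT$ is equivalent to
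\[\xymatrixcolsep{2pc}\xymatrix{
\cU_\pi\;\ar[rr] &&\;\cT\;\ar[rr]\ar@<1.2ex>[ll]\ar@<-1.2ex>[ll] &&
\;\cU_{\pi^c}\ar@<1.2ex>[ll]\ar@<-1.2ex>[ll]}\]
for a unique $\pi\in\NC$. Its outer terms are the products described in Proposition \ref{prop:construct}.
\end{thm}

\begin{proof}
\emph{Step 1: the map is an order embedding.} It suffices to recover $\pi$ from the arcs in $\cU_\pi$. Suppose that $M_{a,b}\in\cU_\pi$; if $n=d+2$, assume also that $0\leq a<b<r$. We claim that $a\sim b$. If not, Lemma \ref{lem:comb}(1) gives an arc $M_{u,v}$ of $\pi^c$ such that $[u,v)$ separates $a$ and $b$. If $n=d+2$, we may take $[u,v)\subseteq[0,r)$. By Proposition \ref{prop:construct} and Lemma \ref{lem:supp}(1), we have $M_{a,b}\perp M_{u,v}$ in every $\cT_t$. This contradicts Lemma \ref{lem:local-orth}, applied with $t\in H$ if $n\geq d+3$, and with the unique point of $\PP$ if $n=d+2$.

\vskip 3pt

For the rest of the proof, let $(\cU,\cV)$ be a decomposition with $\cU$ invariant. Then $\cV$ is invariant too. We must show that $\cU=\cU_\pi$ for some $\pi\in\NC$.

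\vskip 3pt

\emph{Step 2: restriction to a point $t\in\PP$.} Put $\cU_t=\langle\rho_t\cU\rangle$ and $\cV_t=\langle\rho_t\cV\rangle$. By Lemma \ref{lem:supp}(1) we have $\cU_t\perp\cV_t$. Let $\alpha(t)$ and $\beta(t)$ be the sets of arcs lying in $\cU_t$ and $\cV_t$. By Proposition \ref{prop:local}, they generate these subcategories. For an arc $M$, let $M'\to M\to M''$ be its triangle (\ref{eq:tri}) in $\cT$. We claim that
\begin{equation}\label{eq:ab}
\begin{aligned}
M\in\alpha(t)&\iff t\notin\supp M''\iff M\perp\beta(t)\ \text{ in }\cT_t,\\
M\in\beta(t)&\iff t\notin\supp M'\iff\alpha(t)\perp M\ \text{ in }\cT_t.
\end{aligned}
\end{equation}
If $\rho_tM''=0$, then $\rho_tM\cong\rho_tM'$ lies in $\cU_t$, and this implies $M\perp\beta(t)$. Conversely, suppose that $M\perp\beta(t)$. Then both $\rho_tM$ and $\rho_tM'$ are left orthogonal to $\cV_t$. Hence so is $\rho_tM''\in\cV_t$, which must vanish. The second line is dual.

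\vskip 3pt

\emph{Step 3: the case $n=d+2$.} Here $\PP=\{t\}$, $t\notin H$ and $\cT=\cT_t$. For $a,b\in[0,r)$, put $a\sim b$ if no set $[u,v)+r\Z$ with $M_{u,v}\in\beta(t)$ separates them. Each such set meets $[0,r)$ in an interval or in the complement of an interval.

The resulting partition is noncrossing. Indeed, let $a<b<a'<b'$. An interval that separates $a$ and $b$ also separates $a$ and $a'$, or $b$ and $b'$. So we obtain some $\pi\in\NC^A(r)$.

By (\ref{eq:ab}) and Lemma \ref{lem:local-orth}(2), an arc $M_{a,b}$ with $0\leq a<b<r$ lies in $\cU$ if and only if $a\sim b$. The arcs $M_{a,a+r}$ are zero in $\cT$. So by (\ref{eq:ses}), every nonzero arc is isomorphic, up to suspension and $\bG$-twist, to one with $0\leq a<b<r$. Since $\cU$ is generated by arcs, we get $\cU=\cU_\pi$.

\vskip 3pt

\emph{Step 4: the case $n\geq d+3$, with $k$ algebraically closed.} Let $Z$ be either $H$ or $\PP\setminus H$; both are irreducible. We first show that $\alpha(t)$ and $\beta(t)$ are constant on $Z$.

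By (\ref{eq:ab}) and Lemma \ref{lem:supp}(2), the conditions $M\in\alpha(t)$ and $M\in\beta(t)$ are open in $t$. There are finitely many arcs up to translation, and finitely many nonempty open subsets of $Z$ have a common point. So there is $t_0\in Z$ with $\alpha(t_0)\supseteq\alpha(t)$ and $\beta(t_0)\supseteq\beta(t)$ for all $t\in Z$. By Lemma \ref{lem:local-orth}, the orthogonality relation between arcs is the same at all points of $Z$. Taking orthogonals within the set of arcs, (\ref{eq:ab}) gives
\[\alpha(t_0)={}^\perp\beta(t_0)\subseteq{}^\perp\beta(t)=\alpha(t),\qquad
\beta(t_0)=\alpha(t_0)^\perp\subseteq\alpha(t)^\perp=\beta(t).\]
This proves constancy.

Let $\alpha$ and $\beta$ be the values on $H$, and let $M\in\alpha$. The closed set $\supp M''$ misses $H$. By constancy, it either misses or contains $\PP\setminus H$. The latter is impossible, because $\PP\setminus H$ is dense and $H\neq\emptyset$. Hence $M''=0$ by Lemma \ref{lem:supp}(2), that is, $M\in\cU$. In the same way $\beta\subseteq\cV$.

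For $a,b\in\Z$, put $a\sim b$ if no interval $[u,v)$ with $M_{u,v}\in\beta$ separates them. The set $\beta$ is closed under translation, so as in Step 3 this defines some $\pi\in\NC^B(r)$. By (\ref{eq:ab}) and Lemma \ref{lem:local-orth}(1), $\alpha$ is the set of arcs of $\pi$. Consecutive elements of a block are at distance at most $r$, so the same two facts show that $\beta$ is the set of arcs of $\pi^c$. Thus $\cU_\pi\subseteq\cU$ and $\cU_{\pi^c}\subseteq\cV$. By Proposition \ref{prop:construct},
\[\cU={}^\perp\cV\subseteq{}^\perp\cU_{\pi^c}=\cU_\pi.\]
So $\cU=\cU_\pi$ and $\cV=\cU_{\pi^c}$.

\vskip 3pt

\emph{Step 5: the case $n\geq d+3$, with $k$ arbitrary.} Tate cohomology commutes with extension of scalars to an algebraic closure $\bar{k}$. So the invariant subcategories generated by $\cU\otimes\bar{k}$ and $\cV\otimes\bar{k}$ are orthogonal. They form a decomposition by Lemma \ref{lem:dec} and Proposition \ref{prop:himo}, since all simple modules are defined over $k$. By Step 4, this decomposition comes from some $\pi$. For an arc $M$ of $\pi$ we have $M\otimes\bar{k}\perp\cV\otimes\bar{k}$. Hence $M\perp\cV$, and so $M\in\cU$. Likewise the arcs of $\pi^c$ lie in $\cV$, and we conclude as in Step 4.
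\end{proof}

\begin{thm}\label{thm:never}
Let $d=1$ and $n\geq4$. Then no nonzero finite product of categories $\cQ_s$ is triangle equivalent to $\svect\Y$ for a weighted projective line $\Y$ over $k$. Consequently, in a compatible recollement of $\svect\X$ with nonzero outer terms, at least one outer term is not of the form $\svect\Y$.
\end{thm}

\begin{proof}
The second claim follows from the first, by Theorem \ref{thm:class} and Lemma \ref{lem:comb}(3). For the first, suppose that $\svect\Y\simeq\prod_i\cQ_{s_i}\neq0$. We discard the weights of $\Y$ that equal $1$. At least three remain, since otherwise $\svect\Y=0$.

\vskip 3pt

\emph{Case 1: $\Y$ has at least four weights.} The product is the derived category of an incidence algebra, whose poset is a disjoint union of posets with least elements. The Hochschild cohomology of this algebra is the cohomology of the order complex \cite{GS}, so it vanishes in degree two. Let $A$ now be the algebra of Section 3 attached to $\Y$. By Proposition \ref{prop:himo} and derived invariance \cite{Ri}, we get $\mathrm{HH}^2(A)=0$. Thus every first-order deformation of $A$ is trivial.

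In this case only, let $\ell_i$, $\vx_i$, $\vc$ and $\vd$ refer to $\Y$. Replace $\ell_4$ by $\ell_4+\epsilon\ell_1$ over $k[\epsilon]/(\epsilon^2)$. The deformed coordinate algebra has the same monomial basis, so we obtain a deformation $A_\epsilon$ of $A$. Choose an isomorphism $A_\epsilon\to A[\epsilon]$ reducing to the identity. After a conjugation, it fixes the idempotent of each vertex.

By (\ref{eq:interval}), the elements $0$, $\vx_i$ and $\vc$ are vertices. The space of paths from $0$ to $\vc$ is $C_1[\epsilon]$, and our isomorphism acts on it as $1+\epsilon\theta$ for some linear map $\theta$. The paths through $\vx_i$ span the submodule generated by the $i$-th linear form. So $\ell_1,\ell_2,\ell_3$ are eigenvectors of $\theta$. They are pairwise independent in a plane, so $\theta$ is a scalar. Then $\ell_4+\epsilon\ell_1\in k[\epsilon]\ell_4$, which is false.

\vskip 3pt

\emph{Case 2: $\Y$ has three weights.} The coordinate algebra of $\Y$ is a hypersurface, so the twist by its canonical element agrees with $[2]$ on objects. Hence some positive power of the Serre functor sends each object to a suspension of itself. The same then holds in a factor $\cQ_s$ with $s\geq1$.

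We realize this factor as $\cU=\cU_\pi\subseteq\cT(r)$, where $r=s+1$ and $\pi$ has the block $[0,r)$. Then $M_{0,r}\in\cU^\perp$. The Serre functor of $\cU$ is $\nu_{\cU}=\gamma\nu$, where $\gamma$ is right adjoint to the inclusion. Put $\vw_0=\vw+\vx_n\in\bG$, so that $\nu M_{a,b}=M_{a+1,b+1}(\vw_0)[1]$. By (\ref{eq:ses}) we have $\gamma M_{a+1,r}=M_{0,a+1}[-1]$ for $0\leq a<s$. So for $0\leq a<b\leq s$,
\[\nu_{\cU}M_{a,b}=\begin{cases}M_{a+1,b+1}(\vw_0)[1]&\text{if }b<s,\\ M_{0,a+1}(\vw_0)&\text{if }b=s.\end{cases}\]
Thus $\nu_{\cU}$ rotates the pairs $\{a,b\}$ modulo $r$. Applying a suitable power to $k=M_{0,1}$, we obtain $k(m\vw_0)\cong k[i]$ in $\cT(r)$ for some $m>0$ and $i\in\Z$.

High minimal syzygies of $k$ are Cohen--Macaulay without free summands. Hence $(\Omega^lk)(m\vw_0)\cong\Omega^{l-i}k$ as graded modules for all large $l$. If $i=0$, this is impossible, because
\[\deg\vw_0=n-2-\sum_{j<n}\frac1{p_j}\geq\frac{n-3}{2}>0.\]
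If $i\neq0$, the Betti numbers of $k$ are eventually periodic. But the coordinate algebra is a complete intersection of embedding dimension $n$ and codimension $n-2$. By \cite{Tate}, the Poincar\'e series of $k$ is $(1+q)^n/(1-q^2)^{n-2}$, whose coefficients are unbounded for $n\geq4$. This contradiction completes the proof.
\end{proof}

\begin{rem}\label{rem:final}
(1) Let $n\geq d+3$. By Proposition \ref{prop:construct} and Lemma \ref{lem:comb}(2), the successive right orthogonals of $\cU_\pi$ are $\cU_{\pi^c},\cU_{\pi+1},\cU_{\pi^c+1},\dots$. By Theorem \ref{thm:class} and Lemma \ref{lem:comb}(3), this sequence has minimal period $2h$, where $h>0$ is least with $\pi+h=\pi$. For the recollement with third term $\cQ_{r-r'}$ and $r'<r$, the period is exactly $2r$.

(2) For $n\geq d+3$, the literal analogue of Chen's recollement does not exist for any choice of functors. By Corollary \ref{cor:one}, the rank of $K_0(\cT(r))$ is $a+(r-1)b$, where $a$ is the rank of $K_0(\cT(1))$ and $b=|[0,\vd_0]|$. We have $a>0$ by (\ref{eq:interval}). So the ranks for $\cT(r')$ and $\cT(r-r'+1)$ add up to more than the rank for $\cT(r)$.

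(3) Theorem \ref{thm:class} fails if one of the twists is omitted from the definition of compatibility. For $\X=\X(2,3,6)$, the twist by $\vx_1$ is the suspension, and $\svect\X\simeq\Db(\operatorname{coh}\X)$; see \cite{KLM}. The line bundles in $\operatorname{coh}\X$ are exceptional objects. They generate infinitely many distinct admissible subcategories, all invariant under the twist by $\vx_1$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Av} {\sc L.L. Avramov}, {\em Modules of finite virtual projective dimension}, Invent. Math. {\bf 96} (1989), 71--101.

\bibitem{AB} {\sc L.L. Avramov and R.O. Buchweitz}, {\em Support varieties and cohomology over complete intersections}, Invent. Math. {\bf 142} (2000), 285--318.

\bibitem{BBD} {\sc A.A. Beilinson, J. Bernstein and P. Deligne}, Faisceaux pervers, Ast\'erisque {\bf 100}, 1982.

\bibitem{BS} {\sc D. Bergh and O.M. Schn\"urer}, {\em Conservative descent for semi-orthogonal decompositions}, arXiv:1712.06845.

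\bibitem{BD} {\sc A. Bodzenta and W. Donovan}, {\em Root stacks and periodic decompositions}, arXiv:2307.09888.

\bibitem{BK} {\sc A.I. Bondal and M.M. Kapranov}, {\em Representable functors, Serre functors, and reconstructions}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 53} (1989), 1183--1205.

\bibitem{Buc} {\sc R.O. Buchweitz}, Maximal Cohen--Macaulay Modules and Tate Cohomology, Math. Surveys Monogr. {\bf 262}, Amer. Math. Soc., 2021.

\bibitem{CI} {\sc J.F. Carlson and S.B. Iyengar}, {\em Thick subcategories of the bounded derived category of a finite group}, Trans. Amer. Math. Soc. {\bf 367} (2015), 2703--2717.

\bibitem{Ch} {\sc X.W. Chen}, {\em A recollement of vector bundles}, arXiv:1011.4782.

\bibitem{Dy} {\sc T. Dyckerhoff}, {\em Compact generators in categories of matrix factorizations}, Duke Math. J. {\bf 159} (2011), 223--274.

\bibitem{Ei} {\sc D. Eisenbud}, {\em Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. {\bf 260} (1980), 35--64.

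\bibitem{GL} {\sc W. Geigle and H. Lenzing}, {\em A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. {\bf 1273}, 265--297, Springer, 1987.

\bibitem{GS} {\sc M. Gerstenhaber and S.D. Schack}, {\em Simplicial cohomology is Hochschild cohomology}, J. Pure Appl. Algebra {\bf 30} (1983), 143--156.

\bibitem{HIMO} {\sc M. Herschend, O. Iyama, H. Minamoto and S. Oppermann}, {\em Representation theory of Geigle--Lenzing complete intersections}, Mem. Amer. Math. Soc. {\bf 285} (2023); arXiv:1409.0668.

\bibitem{IT} {\sc C. Ingalls and H. Thomas}, {\em Noncrossing partitions and representations of quivers}, Compos. Math. {\bf 145} (2009), 1533--1562.

\bibitem{IU} {\sc A. Ishii and K. Ueda}, {\em The special McKay correspondence and exceptional collections}, Tohoku Math. J. {\bf 67} (2015), 585--609.

\bibitem{Kr} {\sc H. Krause}, {\em The category of finite strings}, arXiv:2109.05745.

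\bibitem{KLM} {\sc D. Kussin, H. Lenzing and H. Meltzer}, {\em Triangle singularities, ADE-chains, and weighted projective lines}, Adv. Math. {\bf 237} (2013), 194--251.

\bibitem{LS} {\sc A. Lehmann and N. Sibilla}, {\em An Orlov theorem for matrix factorizations with multiple factors}, arXiv:2605.01641.

\bibitem{Or04} {\sc D. Orlov}, {\em Triangulated categories of singularities and D-branes in Landau--Ginzburg models}, Proc. Steklov Inst. Math. {\bf 246} (2004), 227--248.

\bibitem{Or09} {\sc D. Orlov}, {\em Derived categories of coherent sheaves and triangulated categories of singularities}, Progr. Math. {\bf 270}, 503--531, Birkh\"auser, 2009.

\bibitem{Re} {\sc V. Reiner}, {\em Non-crossing partitions for classical reflection groups}, Discrete Math. {\bf 177} (1997), 195--222.

\bibitem{Ri} {\sc J. Rickard}, {\em Derived equivalences as derived functors}, J. London Math. Soc. {\bf 43} (1991), 37--48.

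\bibitem{Ru} {\sc S. Ruan}, {\em Recollements and ladders for weighted projective lines}, arXiv:1907.07194.

\bibitem{St} {\sc G. Stevenson}, {\em Subcategories of singularity categories via tensor actions}, Compos. Math. {\bf 150} (2014), 229--272.

\bibitem{Ta} {\sc R. Takahashi}, {\em Classifying thick subcategories of the stable category of Cohen--Macaulay modules}, Adv. Math. {\bf 225} (2010), 2076--2116.

\bibitem{Tate} {\sc J. Tate}, {\em Homology of Noetherian rings and local rings}, Illinois J. Math. {\bf 1} (1957), 14--27.

\bibitem{We} {\sc W. Weng}, {\em A recollement approach to Brieskorn--Pham singularities}, arXiv:2512.09692.

\end{thebibliography}

\end{document}
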